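\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\met}{\mathfrak{g}}
\newcommand{\dist}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Lu}{\bar L}
\newcommand{\xn}{\Xx^{\mathrm{near}}}
\newcommand{\xf}{\Xx^{\mathrm{far}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nb}[1]{\lVert #1\rVert_{\mathrm{block}}}
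\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\title{A one-pass proof of off-the-grid compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poon, Keriven and Peyr\'e proved that the BLASSO stably recovers $s$ spikes with arbitrary signs from a number of random measurements that is linear in $s$ up to logarithms, once the spikes are separated in the Fisher metric. Their proof rests on an infinite-dimensional golfing scheme. This paper gives a short proof of their theorem. A single pass of a damped Kaczmarz iteration over the measurements produces all the required dual certificates at once. The iteration converges by a telescoping sum, and its fluctuations are martingales with bounded conditional variance. The only concentration result used is Bernstein's inequality for martingales in a Hilbert space. The proof also removes a factor $\log s$ from the first term of the sample complexity.
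\end{abstract}

\section{Introduction}

Minimizing the total variation over measures is a convex way to estimate the positions and amplitudes of point sources without placing them on a grid. Poon, Keriven and Peyr\'e \cite{PKP} established a recovery guarantee for this method that covers general random measurements, needs no translation invariance and allows any signs. Most of their proof is spent on constructing dual certificates from finitely many measurements. We show that one elementary recursion does this work.

\subsection{Recovering spikes with the BLASSO}

\paragraph{Observation model.}
Let $\Xx$ be the torus $\mathbb{T}^d$ or a bounded connected open set in $\RR^d$. Let $\phi_\om:\Xx\to\CC$ be smooth features indexed by a random parameter $\om\in\Omega$, with $\EE|\phi_\om(x)|^2=1$ for every $x$. Write $\dotp{f}{\mu}=\int\bar f\,\mathrm d\mu$. Given independent copies $\om_1,\dots,\om_m$ of $\om$, the measurement operator and its adjoint are
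\[
\Phi\mu=\frac1{\sqrt m}\big(\dotp{\phi_{\om_k}}{\mu}\big)_{k=1}^m,
\qquad
\Phi^*p=\frac1{\sqrt m}\sum_{k=1}^m p_k\phi_{\om_k}.
\]
The data are
\begin{equation}\label{eq:model}
y=\Phi(\mu_0+\tilde\mu_0)+w,\qquad \mu_0=\sum_{j=1}^s a_j\delta_{x_j},\qquad \norm w\le\delta,
\end{equation}
where $a_j\in\CC$, the finite complex measure $\tilde\mu_0$ is a modelling error, and $\delta>0$ bounds the noise.

\paragraph{BLASSO.}
For $\lambda>0$, the BLASSO \cite{dCG,BP} is the following problem over finite complex measures on $\Xx$:
\begin{equation}\label{eq:blasso}\tag{$\mathcal P_\lambda(y)$}
\min_\mu\ \tfrac12\norm{\Phi\mu-y}^2+\lambda|\mu|(\Xx).
\end{equation}

\subsection{Previous works}

Cand\`es and Fernandez-Granda \cite{CFG} certified the recovery of separated spikes by interpolating their signs with a kernel and its derivative. Stability to noise follows from such certificates through the Bregman divergence argument of \cite{BO}; see \cite{FG,AdCG}. Tang et al.\ \cite{TBSR} allowed randomly subsampled Fourier measurements when the signs are random. For general features and fixed signs, a bound of order $s^{3/2}$ was obtained in \cite{PKP19}, and a bound of order $s$ in \cite{PKP}, both up to logarithms. De Castro, Gribonval and Jouvin \cite{dCGJ} build on \cite{PKP} to treat further kernels. We know of no earlier proof of the theorem of \cite{PKP} other than the original one.

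\paragraph{Sequential constructions.}
The golfing scheme is due to Gross \cite{Gross} and was adapted to sparse vectors by Cand\`es and Plan \cite{CP}. It corrects a certificate repeatedly, each time with a fresh batch of measurements. Huang and Li \cite{HL} recently saved a logarithm in phase retrieval by letting the batches shrink as the residual contracts. We keep Gross's principle of correcting with fresh randomness, and apply it to one measurement at a time. The result is a relaxed randomized Kaczmarz iteration \cite{SV}, whose step size has the form used in gradient clipping \cite{ZHSJ}. The closest construction that we know comes from statistics. Deshpande, Mackey, Syrgkanis and Taddy \cite{DMST} run a matrix recursion of this type, with a different step size, to build an approximate inverse of a design matrix for which the noise term is a martingale.

\subsection{Contributions}

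We prove the following result, which is stated in full as Theorem~\ref{thm:main}.

\begin{thm}[Main result, informal]\label{thm:short}
Assume that the kernel of the features is peaked on the diagonal, that the spikes are separated in its Fisher distance, and that the features are almost bounded. Let
\[
m\gtrsim s\big(C_1\log(2s/\rho)+C_2\log((C_3s)^d/\rho)\big),
\]
where $C_1,C_2,C_3$ depend on the domain, the kernel and the bounds on the features. Then, with probability at least $1-\rho$, every solution of \eqref{eq:blasso} with $\lambda\sim\delta/\sqrt s$ has squared transport error and amplitude error at most a constant times $\sqrt s\,\delta+|\tilde\mu_0|(\Xx)$.
\end{thm}

This is the main theorem of \cite{PKP}, with $\log(2s/\rho)$ in place of $\log(s)\log(s/\rho)$. A few hypotheses are printed in \cite{PKP} differently from the way its proof uses them, and two geometric facts are used there without being listed. We state the hypotheses as they are used. Section~\ref{sec:compare} gives the exact correspondence and shows that a correction is unavoidable.

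The original proof first constructs a limit certificate. It then runs a golfing scheme with about $\log s$ batches and three sequences of tolerances, corrects the outcome by inverting an empirical Gram matrix, and builds $s$ further certificates by a separate argument. These steps use seven deviation lemmas, derived from the scalar, vector and matrix Bernstein inequalities. Here they are replaced by Lemma~\ref{lem:pass} and a short deterministic criterion. Three observations make this possible.
\begin{enumerate}[label=(\roman*)]
\item If the step size is damped by the norm of the residual, every update has bounded conditional variance, whatever happened before. No induction over good events is needed.
\item The recursion can be run on a matrix of targets, at a cost set by its Frobenius norm. The $s$ further certificates together cost as much as the main one.
\item If the targets span the whole space, the final residual is absorbed by recombining the outputs of the same run. No empirical Gram matrix has to be controlled.
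\end{enumerate}
The geometric framework, the diagonal dominance estimate, the expansion along geodesics, the use of a net and the overall form of the stability argument come from \cite{PKP} and the works cited above. We prove each of these steps in the form that we need.

\paragraph{Outline of the paper.}
Section~\ref{sec:stab} derives the recovery bounds from certificates, and Section~\ref{sec:crit} gives a criterion for being a certificate. Both are deterministic. The main theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.

\paragraph{Notations.}
We write $\norm\cdot$ for Euclidean and operator norms, and $\norm\cdot_F$ for the Frobenius norm. For $\alpha=(\alpha_1,\dots,\alpha_s)\in(\CC^{d+1})^s$, let $\nb\alpha=\max_j\norm{\alpha_j}$. The canonical basis of $\CC^s$ is $e_1,\dots,e_s$. We set $\sign(a)=(a_j/|a_j|)_j$, reading $0/0$ as $1$. The symbols $\lesssim$, $\gtrsim$ and $\sim$ hide universal constants.

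\section{Stability in the Fisher metric}\label{sec:stab}

\subsection{The kernel and its geometry}\label{sec:geo}

The kernel $K(x,x')=\EE[\overline{\phi_\om(x)}\phi_\om(x')]$ is assumed real, hence symmetric. The Fisher metric $\met_x=\nabla_1\nabla_2K(x,x)$ is assumed positive definite. It defines norms $\norm v_x^2=v^*\met_xv$ on $\CC^d$ and a geodesic distance $\dist$, for which $\Xx$ has finite diameter $R$. Let $\kappa\ge1$ be a covering constant of $\Xx$: for each $t\in(0,1]$, there is a $tR$-net of $\Xx$ with at most $(\kappa/t)^d$ points. For instance, $\kappa=3$ works if $\Xx$ is isometric to a flat torus or to a convex Euclidean set.

If $\mathrm Hf$ is the matrix of the Riemannian Hessian of $f$, the covariant derivatives of $f$ are
\[
\D_0f(x)=f(x),\qquad \D_1f(x)[v]=v^*\nabla f(x),\qquad \D_2f(x)[v,v']=v^*\mathrm Hf(x)v'.
\]
Those of the kernel are $K^{(bb')}(x,x')=\EE\big[\overline{\D_b\phi_\om(x)[\cdot]}\,\D_{b'}\phi_\om(x')[\cdot]\big]$. The norm of any of these forms is the supremum of its modulus over arguments in $\CC^d$ that have unit length at their base point. We set
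\[
B_{bb'}=\sup_{x,x'}\norm{K^{(bb')}(x,x')},\qquad B_b=B_{0b}+B_{1b}+1 .
\]
Assumption~\ref{ass:feat} below gives square integrable bounds on the $\D_b\phi_\om$, so these constants are finite and derivatives commute with $\EE$. The definition of $\met$, and differentiation of $K(x,x)=1$, give
\begin{equation}\label{eq:diag}
\EE|\D_1\phi_\om(x)[v]|^2=\norm v_x^2,\qquad K^{(10)}(x,x)=0,\qquad K^{(02)}(x,x)[v,v]=-\norm v_x^2 .
\end{equation}

Positive measures are compared in the partial transport distance
\[
\Tt^2(\mu,\nu)=\inf_{\mu',\nu'}\big\{W^2(\mu',\nu')+|\mu-\mu'|(\Xx)+|\nu-\nu'|(\Xx)\big\}.
\]
Here $\mu',\nu'$ are positive measures of equal mass, and $W^2$ is the optimal transport cost for $\dist^2$.

\subsection{Certificates and stable recovery}

\begin{ass}[Kernel and separation]\label{ass:kernel}
There are $0<r\le B_{02}^{-1/2}$, $\eps_0,\eps_2\in(0,1]$ and $\Delta>0$ such that the following hold, with $h=\frac1{64}\min(\eps_0/B_0,\eps_2/B_2)$.
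\begin{enumerate}[label=(\roman*)]
\item If $\dist(x,x')\ge r$, then $|K(x,x')|\le1-\eps_0$.
\item If $\dist(x,x')<r$, then a minimizing geodesic joins $x$ to $x'$, and $-K^{(02)}(x',x)[v,v]\ge\eps_2\norm v_x^2$ for all $v\in\RR^d$.
\item If $x_1,\dots,x_s$ are $\Delta$-separated, $x\in\Xx$, and $x_i$ is closest to $x$ among them, then
\[
\sum_{j\ne i}\norm{K^{(0b)}(x_j,x)}\le h\qquad\text{and}\qquad\sum_{j\ne i}\norm{K^{(1b)}(x_j,x)}\le h
\]
for $b\in\{0,2\}$, and also for $b=1$ when $x=x_i$.
\end{enumerate}
\end{ass}

From now on Assumption~\ref{ass:kernel} is in force and the spikes are $\Delta$-separated. Let $\xn_j=\{x:\dist(x,x_j)<r\}$, and let $\xf$ be the rest of $\Xx$. Let $i(x)$ be the smallest index of a spike closest to $x$, and define
\[
\beta(x)=1-|K(x_{i(x)},x)| .
\]
If $x\in\xn_j$, then $\norm{K^{(02)}(x_j,x)}\ge\eps_2>h$, so (iii) forces $i(x)=j$. In particular the sets $\xn_j$ are disjoint.

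Let $x\in\xn_j$ and $t=\dist(x,x_j)$. A unit speed minimizing geodesic $\pi$ from $x_j$ to $x$ stays in $\xn_j$. For a function $f$ of class $C^2$ with $\nabla f(x_j)=0$, Taylor's formula for $f\circ\pi$ reads
\begin{equation}\label{eq:taylor}
f(x)-f(x_j)=\int_0^t(t-u)\,\D_2f(\pi(u))[\dot\pi(u),\dot\pi(u)]\,\mathrm du .
\end{equation}
With $f=K(x_j,\cdot)$ it gives $\frac12\eps_2t^2\le1-K(x_j,x)\le\frac12B_{02}t^2\le\frac12$. Therefore
\begin{equation}\label{eq:beta}
\beta=1-K(x_j,\cdot)\ge\tfrac12\eps_2\,\dist(\cdot,x_j)^2\ \text{ on }\xn_j,\qquad \beta\ge\eps_0\ \text{ on }\xf .
\end{equation}

A single inequality expresses everything that we need from a certificate.

\begin{defn}\label{def:cert}
Let $\sigma\in\CC^s$ with $\norm\sigma_\infty\le1$. A function $\eta$ is a \emph{certificate for $\sigma$} if
\[
\big|\eta(x)-\sigma_{i(x)}K(x_{i(x)},x)\big|\le\tfrac14\beta(x)\qquad\text{for all }x\in\Xx .
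\]
\end{defn}

Such a function satisfies $\eta(x_j)=\sigma_j$ for all $j$, and $|\eta|\le1-\frac34\beta$.

\begin{prop}[Stable recovery]\label{prop:stab}
Suppose that each $\sigma\in\{\sign(a),e_1,\dots,e_s\}$ has a certificate $\Phi^*p$ with $\norm p\le P$. Put $P'=P+\delta/\lambda$, $T=|\tilde\mu_0|(\Xx)$ and $\mathcal E=2\lambda P'^2+2T$. Then every solution $\hat\mu$ of \eqref{eq:blasso} satisfies
\[
\Tt^2\Big(|\hat\mu|,\ \sum_j|\hat\mu|(\xn_j)\,\delta_{x_j}\Big)\le\frac{3\mathcal E}{\min(\eps_0,\eps_2)},
\qquad
\max_j|\hat\mu(\xn_j)-a_j|\le\frac{3\mathcal E}{\eps_0}.
\]
\end{prop}

\begin{proof}
Let $\bar\mu=\mu_0+\tilde\mu_0$, $\nu=\hat\mu-\bar\mu$, $z=\norm{\Phi\nu}$ and $I=\int\beta\,\mathrm d|\hat\mu|$. Comparing the objective at $\hat\mu$ and at $\bar\mu$ gives
\[
|\hat\mu|(\Xx)-|\bar\mu|(\Xx)\le\frac{\delta z}\lambda-\frac{z^2}{2\lambda}.
\]
The certificate $\eta$ for $\sign(a)$ satisfies $\re\dotp\eta{\bar\mu}\ge\norm a_1-T\ge|\bar\mu|(\Xx)-2T$. Hence
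\[
-Pz\le\re\dotp\eta\nu\le|\hat\mu|(\Xx)-\tfrac34I-|\bar\mu|(\Xx)+2T .
\]
We combine the two displays and add $P'z$ to both sides:
\begin{equation}\label{eq:energy}
\tfrac34I+P'z\le2P'z-\frac{z^2}{2\lambda}+2T\le\mathcal E .
\end{equation}
Discard the mass of $|\hat\mu|$ in $\xf$, and move its mass in $\xn_j$ to $x_j$. By \eqref{eq:beta} this costs at most $2I/\min(\eps_0,\eps_2)$, which proves the first bound.

Let $\eta_j$ be the certificate for $e_j$. The function $|\one_{\xn_j}-\eta_j|$ is at most $\frac54\beta$ on $\xn_j$, at most $\frac14\beta$ on the other near regions, and at most $1\le\beta/\eps_0$ on $\xf$. Since $a_j=\dotp{\eta_j}{\mu_0}$,
\[
|\hat\mu(\xn_j)-a_j|=\big|\dotp{\one_{\xn_j}-\eta_j}{\hat\mu}+\dotp{\eta_j}\nu+\dotp{\eta_j}{\tilde\mu_0}\big|\le\frac{5I}{4\eps_0}+Pz+T .
\]
The second bound now follows from \eqref{eq:energy}.
\end{proof}

\section{A criterion for certificates}\label{sec:crit}

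Let $n=s(d+1)$. We record the values and normalized gradients of a function at the spikes as
\[
\Psi_jf=\big(f(x_j),\ \met_{x_j}^{-1/2}\nabla f(x_j)\big)\in\CC^{d+1},\qquad\Psi f=(\Psi_1f,\dots,\Psi_sf)\in\CC^n .
\]
For $\sigma\in\CC^s$, let $u_\sigma\in\CC^n$ be the vector with blocks $(\sigma_j,0)$. For $\alpha\in\CC^n$, define
\[
F_\alpha(x)=\EE\big[\phi_\om(x)(\Psi\phi_\om)^*\big]\alpha,\qquad\Upsilon=\EE\big[\Psi\phi_\om(\Psi\phi_\om)^*\big].
\]
Then $\Psi F_\alpha=\Upsilon\alpha$ and $F_{u_\sigma}=\sum_j\sigma_jK(x_j,\cdot)$.

By \eqref{eq:diag}, the diagonal blocks of $\Upsilon$ are identity matrices. The block $(i,j)$ has norm at most $\sum_{b,b'\le1}\norm{K^{(bb')}(x_j,x_i)}$. Assumption~\ref{ass:kernel}(iii) therefore gives
\begin{equation}\label{eq:gram}
\nb{(\Upsilon-\Id)\alpha}\le4h\nb\alpha,\qquad\text{and so}\qquad\norm{\Upsilon-\Id}\le4h\le\tfrac1{16}.
\end{equation}
The second bound is the first one applied to the eigenvectors of the Hermitian matrix $\Upsilon$. Likewise, for $b\in\{0,2\}$,
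\begin{equation}\label{eq:F}
\norm{\D_bF_\alpha(x)}\le\sum_j\norm{\alpha_j}\big(\norm{K^{(0b)}(x_j,x)}+\norm{K^{(1b)}(x_j,x)}\big)\le B_b\nb\alpha .
\end{equation}

\begin{prop}\label{prop:crit}
Let $\norm\sigma_\infty\le1$, and let $\eta$ be of class $C^2$ with $\Psi\eta=u_\sigma$. Suppose that for some $\alpha\in\CC^n$,
\begin{equation}\label{eq:crit}
\nb{\Psi(\eta-F_\alpha)}\le h\qquad\text{and}\qquad\sup_{x\in\Xx}\norm{\D_b(\eta-F_\alpha)(x)}\le\frac{\eps_b}8\quad(b=0,2).
\end{equation}
Then $\eta$ is a certificate for $\sigma$.
\end{prop}

\begin{proof}
We have $\nb{\Upsilon(\alpha-u_\sigma)}\le\nb{\Upsilon\alpha-u_\sigma}+\nb{u_\sigma-\Upsilon u_\sigma}\le5h$. By \eqref{eq:gram}, it follows that $\nb{\alpha-u_\sigma}\le5h/(1-4h)\le6h$. Put
\[
f_i=\eta-\sigma_iK(x_i,\cdot)=(\eta-F_\alpha)+F_{\alpha-u_\sigma}+\sum_{j\ne i}\sigma_jK(x_j,\cdot).
\]
If $i(x)=i$ and $b\in\{0,2\}$, then \eqref{eq:crit}, \eqref{eq:F} and Assumption~\ref{ass:kernel}(iii) give
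\[
\norm{\D_bf_i(x)}\le\eps_b/8+6hB_b+h\le\eps_b/4 .
\]
On $\xf$, the case $b=0$ and \eqref{eq:beta} give the required inequality. On $\xn_i$ we use $\Psi_if_i=0$. Then \eqref{eq:taylor} and the case $b=2$ give $|f_i|\le\frac18\eps_2\,\dist(\cdot,x_i)^2\le\frac14\beta$.
\end{proof}

\section{Sparse recovery}\label{sec:main}

\subsection{Bounds on the features}

For $b=0,1,2$, let $L_b(\om)=\sup_x\norm{\D_b\phi_\om(x)}$. Integration along paths shows that $\phi_\om$ is $L_1(\om)$-Lipschitz for $\dist$. Fix linear isometries $\tau=\tau_{x\to x'}$ from $(\CC^d,\norm\cdot_x)$ to $(\CC^d,\norm\cdot_{x'})$. Let $L_3(\om)$ be the least constant such that
\[
\norm{\D_2\phi_\om(x)-\D_2\phi_\om(x')[\tau\,\cdot,\tau\,\cdot]}\le L_3(\om)\,\dist(x,x')\qquad\text{whenever }\dist(x,x')\le r .
\]
Given thresholds $\Lu_0,\dots,\Lu_3$, let $\Omega_0=\{\om:L_b(\om)\le\Lu_b\text{ for }b=0,1,2,3\}$ and $\Lu_{01}^2=\Lu_0^2+\Lu_1^2$. Set
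\[
N=\frac{R\Lu_1}{\eps_0}+\frac{r\Lu_0\Lu_3+\Lu_2}{\eps_2},\qquad
C_1=\Lu_{01}^2\Big(\frac{B_0^2}{\eps_0^2}+\frac{B_2^2}{\eps_2^2}\Big),\qquad
C_2=\Lu_{01}^2+\frac{\Lu_0^2}{\eps_0^2}+\frac{\Lu_2^2}{\eps_2^2}.
\]

\subsection{Main result}

\begin{ass}[Features and sample size]\label{ass:feat}
Let $\rho\in(0,1)$ and $m\ge2$. Assume that
\begin{equation}\label{eq:tail}
\EE\big[L_b^2\,\one_{\Omega_0^c}\big]\le1/m\qquad(b=0,1,2)
\end{equation}
and that, for a large enough universal constant $C$,
\begin{equation}\label{eq:m}
m\ge Cs\Big(C_1\log\frac{2s}\rho+C_2\log\frac{(2\kappa sN)^d}\rho\Big).
\end{equation}
\end{ass}

\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:feat} hold, and let $y$ be given by \eqref{eq:model} with $\min_{i\ne j}\dist(x_i,x_j)\ge\Delta$. With probability at least $1-\rho$, every solution $\hat\mu$ of \eqref{eq:blasso} with $\lambda\sim\delta/\sqrt s$ satisfies
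\[
\Tt^2\Big(|\hat\mu|,\ \sum_{j=1}^s|\hat\mu|(\xn_j)\,\delta_{x_j}\Big)+\max_j|\hat\mu(\xn_j)-a_j|\ \lesssim\ \frac{\sqrt s\,\delta+|\tilde\mu_0|(\Xx)}{\min(\eps_0,\eps_2)} .
\]
\end{thm}

\subsection{Relation to the original statement}\label{sec:compare}

This subsection is not used in the proof. It checks that Theorem~\ref{thm:main} contains the theorem of \cite[Section~5.2]{PKP}, which has the same conclusion.

\paragraph{Features.}
In \cite{PKP} one is given tail bounds $\PP(L_b>t)\le\bar F_b(t)$, and it is assumed among other things that
\[
\Lu_b^2\sum_{b'=0}^3\bar F_{b'}(\Lu_{b'})+6\int_{\Lu_b}^\infty t\bar F_b(t)\,\mathrm dt\le\frac{\min(\eps_0,\eps_2)}m .
\]
This implies \eqref{eq:tail}, because $L_b^2\one_{\Omega_0^c}\le\Lu_b^2\one_{\Omega_0^c}+(L_b^2-\Lu_b^2)_+$.

\paragraph{Sample size.}
With the same $C_1$ and $N$, the requirement in \cite{PKP} is
\[
m\gtrsim s\Big(C_1\log(s)\log\frac s\rho+\tilde C_2\log\frac{(sN)^d}\rho\Big),\qquad
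\tilde C_2=\frac{B_{22}\Lu_{01}^2}{B_2^2}+\sum_{b=0,2}\Big(\frac{\Lu_b^2}{\eps_b^2}+\frac{\Lu_{01}\Lu_b}{\eps_b}\Big).
\]
There $s\ge2$ is understood, since the proof divides by $\log s$. By \eqref{eq:diag} and the Cauchy--Schwarz inequality, each of $1$, $B_{02}$ and $B_{12}$ is at most $\sqrt{B_{22}}$. Hence $B_2^2\le9B_{22}$ and $C_2\le9\tilde C_2$. The covering constant $\kappa$ is treated as an absolute constant when the grids are counted in \cite[Section~6.5]{PKP}. With that convention, the requirement above implies \eqref{eq:m}.

\paragraph{Kernel.}
Assumption~\ref{ass:kernel} records the properties used in \cite[Section~4.3]{PKP}, with the same $h$. The geodesics in (ii) are used there without comment. The modulus in (i) and the square in the transport cost are absent from the printed definitions, but both appear in the proofs.

The separation in \cite{PKP} is defined through a kernel width: the least separation of points $z_1,\dots,z_s$ which ensures that the interactions of $z_1$ with the other points sum to at most $h$. Its proof applies this bound to the derivatives listed in (iii), and to points $x$ whose distance to the $x_j$, $j\ne i$, is only known to be at least $\Delta/2$. Thus (iii) is the property actually used. It holds whenever $\Delta$ exceeds twice the width computed for these derivatives.

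The statement is false if $\Delta$ is the width itself. To see this, take $\Xx=(0,R)$, $\om$ uniform on $\{1,2,3,4\}$, and $\phi_\om=2\pi_\om$. Here $\pi$ is a smooth unit speed arc from $[0,R]$ to the unit sphere of $\RR^4$, with no two points equal or antipodal. Choose $\pi$ so that its two end pieces of length $2t$ lie in orthogonal planes, and so that $\sqrt2\,\pi(z)=\pi(t)+\pi(R-t)$ for some $z$. Then (i) and (ii) hold for small $r$, and the width for $s=2$ is at most $R-2t$. But $\delta_t+\delta_{R-t}$ and $\sqrt2\,\delta_z$ have the same measurements. So when $w=0$, every solution has mass at most $\sqrt2$, however small $\delta$ is, and the amplitude bound fails.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Outline of the proof.}
By Proposition~\ref{prop:stab}, it is enough to find certificates $\Phi^*p$ for $\sign(a),e_1,\dots,e_s$ with $\norm p\lesssim\sqrt s$. Step~1 constructs weights that nearly solve all these interpolation problems. Step~2 bounds their fluctuations uniformly over $\Xx$. Step~3 makes the interpolation exact and applies Proposition~\ref{prop:crit}.

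\subsection{Preliminaries}

Let $\EE_{k-1}$ denote expectation given $\om_1,\dots,\om_{k-1}$. We use the following Bernstein form of an inequality of Pinelis \cite[Theorem~3.4]{Pin}. If $d_1,\dots,d_m$ are martingale differences in a separable Hilbert space, with $\norm{d_k}\le A'$ and $\sum_k\EE_{k-1}\norm{d_k}^2\le S^2$ almost surely, then for all $u>0$,
\[
\PP\Big(\Big\lVert\sum_kd_k\Big\rVert\ge u\Big)\le2\exp\Big(-\frac{u^2}{2S^2+2A'u/3}\Big).
\]
Let $(X_k)$ be adapted, with $\norm{X_k}\le A$ and $\sum_k\EE_{k-1}\norm{X_k}^2\le S^2$. Taking $d_k=X_k-\EE_{k-1}X_k$ and $A'=2A$, we obtain for every $t>0$
\begin{equation}\label{eq:bern}
\Big\lVert\sum_k(X_k-\EE_{k-1}X_k)\Big\rVert\le2\big(S\sqrt t+At\big)\qquad\text{with probability at least }1-2e^{-t}.
\end{equation}

We may assume that $\Lu_0,\Lu_1,\Lu_2\ge1$, and hence that $N\ge1$. Indeed, the normalization of the features and \eqref{eq:diag} give $\EE L_b^2\ge1$ for $b\le2$, so \eqref{eq:tail} forces $\Lu_b^2\ge\frac12$. Multiplying these three thresholds by $\sqrt2$ preserves \eqref{eq:tail} and changes only the constant in \eqref{eq:m}.

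\subsection{Step 1: one pass over the measurements}

\begin{lem}\label{lem:pass}
Let $\gamma:\Omega\to\CC^n$ satisfy $\norm\gamma^2\le M$ and $\frac12\Id\preceq\EE[\gamma\gamma^*]\preceq2\,\Id$, and write $\gamma_k=\gamma(\om_k)$. Let $U\ne0$ be a matrix with $n$ rows, and let $\theta=16\norm U_F/m$. Starting from $Q_0=U$, define
\begin{equation}\label{eq:rec}
V_k=\frac{Q_{k-1}}{M+\norm{Q_{k-1}}_F/\theta},\qquad Q_k=Q_{k-1}-\gamma_k\gamma_k^*V_k\qquad(k=1,\dots,m).
\end{equation}
For a function $G$ on $\Omega$ whose values are scalars or column vectors, let $\norm G_\infty$ be the supremum of $\norm G$ over $\{\gamma\ne0\}$, and let
\[
Z(G)=\sum_{k=1}^m\big(G(\om_k)\gamma_k^*-\EE[G\gamma^*]\big)V_k .
\]
Then $\norm{V_k}_F\le\theta$ for all $k$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-2e^{-m/(256M)}$,
\[
\norm{Q_m}_F\le e^{-m/(16M)}\norm U_F,\qquad\sum_k\norm{\gamma_k^*V_k}^2\le3m\theta^2,
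\]
and $\norm{Z(G)}_F\le4m\theta\norm G_\infty$ for all $G$.
\item For each fixed $G$ and $0<t\le m/M$, with probability at least $1-2e^{-t}$,
\[
\norm{Z(G)}_F\le5\theta\sqrt{mt}\,\norm G_\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $q_k=\norm{Q_k}_F$ and $\xi_k=1/(M+q_{k-1}/\theta)$, so that $\norm{V_k}_F=\xi_kq_{k-1}\le\theta$. By induction, $\xi_k\norm{\gamma_k}^2<1$ and $Q_k=(\Id-\xi_k\gamma_k\gamma_k^*)Q_{k-1}\ne0$. The variables $Y_k=\norm{\gamma_k^*Q_{k-1}}^2/q_{k-1}^2$ satisfy
\begin{equation}\label{eq:Y}
0\le Y_k\le M,\qquad\tfrac12\le\EE_{k-1}Y_k\le2,\qquad\norm{\gamma_k^*V_k}^2\le\theta^2Y_k .
\end{equation}
Expanding the square gives
\[
q_k^2=q_{k-1}^2\big(1-\xi_k(2-\xi_k\norm{\gamma_k}^2)Y_k\big)\le q_{k-1}^2(1-\xi_kY_k).
\]
Hence $q_k\le q_{k-1}(1-\xi_kY_k/2)$, that is,
\[
\frac{Y_k}2\le\Big(M+\frac{q_{k-1}}\theta\Big)\Big(1-\frac{q_k}{q_{k-1}}\Big)\le M\log\frac{q_{k-1}}{q_k}+\frac{q_{k-1}-q_k}\theta .
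\]
The right-hand side telescopes. Since $q_0/\theta=m/16$,
\begin{equation}\label{eq:tele}
\frac12\sum_kY_k\le M\log\frac{q_0}{q_m}+\frac m{16}.
\end{equation}
Apply \eqref{eq:bern} to $(Y_k)$ with $A=M$, $S^2=2Mm$ and $t=m/(256M)$. The deviation is at most $m/4$, so $m/4\le\sum_kY_k\le3m$ with the probability stated in (i). On this event, \eqref{eq:tele} and \eqref{eq:Y} give the first two bounds of (i).

Since $V_k$ depends only on $\om_1,\dots,\om_{k-1}$, we have $Z(G)=\sum_k(X_k-\EE_{k-1}X_k)$, where
\[
X_k=G(\om_k)\gamma_k^*V_k,\qquad\norm{X_k}_F\le\theta\sqrt{Y_k}\,\norm G_\infty .
\]
On the same event, the Cauchy--Schwarz inequality gives $\norm{Z(G)}_F\le(\sqrt3+\sqrt2)m\theta\norm G_\infty$, which completes (i). For (ii), apply \eqref{eq:bern} to $(X_k)$ with $A=\theta\sqrt M\norm G_\infty$ and $S=\theta\sqrt{2m}\norm G_\infty$, and use $\sqrt M\,t\le\sqrt{mt}$.
\end{proof}

We use the lemma once, with
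\[
\gamma(\om)=\one_{\Omega_0}(\om)\,\Psi\phi_\om,\qquad M=s\Lu_{01}^2,\qquad U=\big[\,u_{\sign(a)}\ \big|\ J\,\big]\in\CC^{n\times(n+1)},
\]
where $J$ is the diagonal matrix formed by $s$ copies of $\operatorname{diag}(1,d^{-1/2},\dots,d^{-1/2})$. By \eqref{eq:tail}, we have $\Upsilon-\frac{2s}m\Id\preceq\EE[\gamma\gamma^*]\preceq\Upsilon$. So \eqref{eq:gram} and \eqref{eq:m} give the hypotheses of the lemma. We need three properties of $U$:
\begin{itemize}
\item its columns include $u_\sigma$ for every $\sigma\in\{\sign(a),e_1,\dots,e_s\}$;
\item $\norm U_F^2=3s$, so that $m\theta=16\sqrt{3s}$;
\item it has the right inverse $U^-=\binom0{J^{-1}}$, of norm $\sqrt d$.
\end{itemize}
Put $\ell=\log((2\kappa sN)^d/\rho)$. By \eqref{eq:m}, $m\ge CM\ell$. Hence the event in Lemma~\ref{lem:pass}(i) has probability at least $1-\rho/3$, and Lemma~\ref{lem:pass}(ii) is available for all $t\le C\ell$.

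\subsection{Step 2: fluctuations on the entire domain}

Let $\Gg$ be the class of the functions
\[
\om\mapsto\phi_\om(x)/\eps_0\qquad\text{and}\qquad\om\mapsto\D_2\phi_\om(x)[v,v']/\eps_2,\qquad x\in\Xx,\quad\norm v_x=\norm{v'}_x=1 .
\]
Write $\Psi_j\phi$ for the function $\om\mapsto\Psi_j\phi_\om$. We claim that, with probability at least $1-\rho$, the conclusions of Lemma~\ref{lem:pass}(i) hold together with
\begin{equation}\label{eq:fluct}
\max_j\norm{Z(\Psi_j\phi)}_F\le\frac h4\qquad\text{and}\qquad\sup_{G\in\Gg}\norm{Z(G)}_F\le\frac1{32}.
\end{equation}

\paragraph{At the spikes.}
We have $\norm{\Psi_j\phi}_\infty\le\Lu_{01}\le64h\sqrt{C_1}$. Apply Lemma~\ref{lem:pass}(ii) with $t=\log(6s/\rho)$ to each $j$. Outside an event of probability $\rho/3$, all $s$ norms are $\lesssim h\sqrt{C_1st/m}$. By \eqref{eq:m}, they are at most $h/4$ when $C$ is large.

\paragraph{A net for $\Gg$.}
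First, $R\le Nr$. This is clear if $R\le r$. Otherwise there are two points at distance exactly $r$. Since $\norm{K^{(01)}}\le1$ by \eqref{eq:diag}, the kernel at these points is at least $1-r$. So $\eps_0\le r$, and $N\ge R/\eps_0\ge R/r$.

Let $\zeta=10^{-5}/\sqrt s$. Take a $(\zeta R/N^2)$-net of $\Xx$, whose mesh is thus at most $\zeta r/N$. At each of its points, take a $(\zeta/N)$-net of the unit sphere of $\CC^d$. The functions indexed by these points and vectors form a deterministic set $\Gg_0\subset\Gg$, and the nets can be chosen so that
\[
|\Gg_0|\le2(\kappa N^2/\zeta)^d(3N/\zeta)^{4d},\qquad\text{whence}\qquad\log(6|\Gg_0|/\rho)\lesssim\ell .
\]
Given $G\in\Gg$, move $x$ to a nearest net point $x'$, and replace $v,v'$ by $\tau v,\tau v'$. On $\Omega_0$ this changes $G$ by at most $\zeta$, because $R\Lu_1/\eps_0\le N$ and $r\Lu_3/\eps_2\le N$. Then move $\tau v$ and $\tau v'$ to the net of the sphere. This changes $G$ by at most $2\zeta$, because $\Lu_2/\eps_2\le N$. So there is $G_0\in\Gg_0$ with $\norm{G-G_0}_\infty\le3\zeta$.

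\paragraph{Union bound.}
Every $G_0\in\Gg_0$ satisfies $\norm{G_0}_\infty\le\sqrt{C_2}$. Apply Lemma~\ref{lem:pass}(ii) with $t=\log(6|\Gg_0|/\rho)$. Outside an event of probability $\rho/3$, we get $\norm{Z(G_0)}_F\lesssim\sqrt{C_2s\ell/m}$ for all $G_0\in\Gg_0$. By \eqref{eq:m}, these norms are at most $1/64$ when $C$ is large. Finally, Lemma~\ref{lem:pass}(i) gives $\norm{Z(G-G_0)}_F\le64\sqrt{3s}\cdot3\zeta\le1/64$. Since $Z$ is linear, this proves \eqref{eq:fluct}.

\subsection{Step 3: exact interpolation}

We work on the event of Step~2. Since $m\ge CM\ell$ and $\ell\ge\log(2sd)$,
\[
\norm{U^-Q_m}\le\sqrt{3sd}\,e^{-m/(16M)}\le\tfrac12 .
\]
Fix $\sigma\in\{\sign(a),e_1,\dots,e_s\}$, and let $c_0$ be a canonical basis vector with $Uc_0=u_\sigma$. Define
\[
c=(\Id-U^-Q_m)^{-1}c_0,\qquad p_k=\sqrt m\,\gamma_k^*V_kc,\qquad\eta=\Phi^*p,\qquad\alpha=\sum_kV_kc .
\]
Then $\norm c\le2$. Hence $\norm p\le2\sqrt3\,m\theta=96\sqrt s$ and $\norm\alpha\le2m\theta=32\sqrt{3s}$. Summing \eqref{eq:rec} shows that the interpolation is exact:
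\[
\Psi\eta=\sum_k\gamma_k\gamma_k^*V_kc=(U-Q_m)c=U(\Id-U^-Q_m)c=u_\sigma .
\]

It remains to check \eqref{eq:crit}. Let $\mathcal Lf$ denote one of $\Psi_jf$, $f(x)$, or $\D_2f(x)[v,v']$ with unit vectors $v,v'$. Put $G(\om)=\mathcal L\phi_\om$. By the definitions of $\eta$, $F_\alpha$ and $Z$,
\[
\mathcal L(\eta-F_\alpha)=Z(G)c-\EE\big[\one_{\Omega_0^c}\,G\,(\Psi\phi_\om)^*\big]\alpha .
\]
By \eqref{eq:fluct}, the first term has norm at most $h/2$, $\eps_0/16$ or $\eps_2/16$ in the three cases. By the Cauchy--Schwarz inequality, \eqref{eq:tail} and \eqref{eq:gram}, the second has norm at most
\[
\sqrt{2/m}\,\sqrt{\alpha^*\Upsilon\alpha}\le64\sqrt{3s/m}\le h/2 .
\]
The last inequality follows from \eqref{eq:m}, since $C_1\ge(64h)^{-2}$. As $h/2\le\eps_b/16$ for $b=0,2$, we obtain \eqref{eq:crit}.

By Proposition~\ref{prop:crit}, $\eta$ is a certificate for $\sigma$. Proposition~\ref{prop:stab} therefore applies with $P=96\sqrt s$. For $\lambda\sim\delta/\sqrt s$ we have $\mathcal E\lesssim\sqrt s\,\delta+|\tilde\mu_0|(\Xx)$, and Theorem~\ref{thm:main} follows. \qed

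\section{Conclusion and outlook}

The recovery theorem of Poon, Keriven and Peyr\'e follows from the recursion \eqref{eq:rec}, one martingale inequality and one net. The two terms of the step size in \eqref{eq:rec} take over the role of the golfing schedule. While the residual is large, the steps have nearly constant length, which keeps the variance small. Once it is small, it contracts geometrically. Lemma~\ref{lem:pass} does not refer to spikes or to the Fisher metric, so it may also shorten other constructions of dual certificates from independent measurements.

\begin{thebibliography}{99}

\bibitem{AdCG} J.-M. Aza\"is, Y. de Castro and F. Gamboa, \emph{Spike detection from inaccurate samplings}, Appl. Comput. Harmon. Anal., 38 (2015), pp.~177--195.

\bibitem{BP} K. Bredies and H. K. Pikkarainen, \emph{Inverse problems in spaces of measures}, ESAIM Control Optim. Calc. Var., 19 (2013), pp.~190--218.

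\bibitem{BO} M. Burger and S. Osher, \emph{Convergence rates of convex variational regularization}, Inverse Problems, 20 (2004), pp.~1411--1421.

\bibitem{CFG} E. J. Cand\`es and C. Fernandez-Granda, \emph{Towards a mathematical theory of super-resolution}, Comm. Pure Appl. Math., 67 (2014), pp.~906--956.

\bibitem{CP} E. J. Cand\`es and Y. Plan, \emph{A probabilistic and RIPless theory of compressed sensing}, IEEE Trans. Inform. Theory, 57 (2011), pp.~7235--7254.

\bibitem{dCG} Y. de Castro and F. Gamboa, \emph{Exact reconstruction using Beurling minimal extrapolation}, J. Math. Anal. Appl., 395 (2012), pp.~336--354.

\bibitem{dCGJ} Y. De Castro, R. Gribonval and N. Jouvin, \emph{Effective regions and kernels in continuous sparse regularisation, with application to sketched mixtures}, arXiv:2507.08444, 2025.

\bibitem{DMST} Y. Deshpande, L. Mackey, V. Syrgkanis and M. Taddy, \emph{Accurate inference for adaptive linear models}, in Proc. ICML, 2018. arXiv:1712.06695.

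\bibitem{FG} C. Fernandez-Granda, \emph{Support detection in super-resolution}, in Proc. SampTA, 2013.

\bibitem{Gross} D. Gross, \emph{Recovering low-rank matrices from few coefficients in any basis}, IEEE Trans. Inform. Theory, 57 (2011), pp.~1548--1566.

\bibitem{HL} G. Huang and S. Li, \emph{PhaseLift for coded diffraction patterns: optimal sampling rate}, arXiv:2608.02450, 2026.

\bibitem{Pin} I. Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab., 22 (1994), pp.~1679--1706. arXiv:1208.2200.

\bibitem{PKP19} C. Poon, N. Keriven and G. Peyr\'e, \emph{Support localization and the Fisher metric for off-the-grid sparse regularization}, in Proc. AISTATS, 2019. arXiv:1810.03340.

\bibitem{PKP} C. Poon, N. Keriven and G. Peyr\'e, \emph{The geometry of off-the-grid compressed sensing}, Found. Comput. Math., 23 (2023). Statements and section numbers refer to arXiv:1802.08464.

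\bibitem{SV} T. Strohmer and R. Vershynin, \emph{A randomized Kaczmarz algorithm with exponential convergence}, J. Fourier Anal. Appl., 15 (2009), pp.~262--278.

\bibitem{TBSR} G. Tang, B. N. Bhaskar, P. Shah and B. Recht, \emph{Compressed sensing off the grid}, IEEE Trans. Inform. Theory, 59 (2013), pp.~7465--7490.

\bibitem{ZHSJ} J. Zhang, T. He, S. Sra and A. Jadbabaie, \emph{Why gradient clipping accelerates training: a theoretical justification for adaptivity}, in Proc. ICLR, 2020.

\end{thebibliography}

\end{document}
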